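# The Tracy–Widom formula for the delta Bose gas by the method of images

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short real-variable proof of Tracy and Widom's formula for the Green's function of the repulsive delta Bose gas on the line. Each term of the formula is the free evolution of a mirror image of the source, smeared over a cone. Expanding one square shows that the smearing never brings an image closer to the physical region, and this gives the initial condition. The argument needs no induction, no case analysis of permutations and no complex analysis. It applies unchanged to every finite reflection group.

## 1. The theorem

Fix $c>0$ and $y\in\mathbb R^N$ with $y_1<\dots<y_N$. For symmetric wave functions, the Schrödinger equation with Hamiltonian
$$-\Delta+2c\sum_{a<b}\delta(x_a-x_b)$$
is the free equation in the chamber $\mathcal R=\{x_1\le\dots\le x_N\}$, with boundary conditions $(\partial_{j+1}-\partial_j)\Psi=c\Psi$ on the walls $x_j=x_{j+1}$ [LL]. Put
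$$S(q)=-\frac{c-iq}{c+iq}.$$
Tracy and Widom [TW1] showed that the solution with initial value $\delta_y$ is
$$
\Psi(x,t)=\sum_{\sigma\in S_N}\int_{\mathbb R^N}\prod_{\substack{a<b\\ \sigma(a)>\sigma(b)}}\!\! S(k_{\sigma(a)}-k_{\sigma(b)})\ \prod_{j=1}^N e^{ik_{\sigma(j)}(x_j-y_{\sigma(j)})}\ e^{-it|k|^2}\frac{dk}{(2\pi)^N}. \tag{1}
$$

We write this in vector notation. In the $\sigma$-term, rename $k_{\sigma(j)}$ as $k_j$ and put $w=(y_{\sigma(1)},\dots,y_{\sigma(N)})$. With $e_1,\dots,e_N$ the standard basis, let
$$\Phi=\{e_a-e_b: a<b\},\qquad I(w)=\{\alpha\in\Phi:\alpha\cdot w>0\}.$$
Thus $I(w)$ lists the inversions of $\sigma$, and $\mathcal R=\{x:\alpha\cdot x\le0\text{ for all }\alpha\in\Phi\}$. Formula (1) becomes
$$
\Psi(x,t)=\sum_w\int_{\mathbb R^N}F_w(k)\,e^{ik\cdot x-it|k|^2}\frac{dk}{(2\pi)^N},\qquad
F_w(k)=e^{-ik\cdot w}\prod_{\alpha\in I(w)}S(\alpha\cdot k), \tag{2}
$$
where $w$ runs over the rearrangements of $y$. The integrals are inverse Fourier transforms of bounded functions. So $\Psi(\cdot,t)$ is a tempered distribution on $\mathbb R^N$, and it depends continuously on $t\in\mathbb R$.

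**Theorem** (Tracy–Widom).

**(a)** *$\Psi(\cdot,0)=\delta_y$ on a neighbourhood of the closed chamber $\mathcal R$.*

**(b)** *For $t\neq0$, $\Psi$ is a smooth function and $i\partial_t\Psi=-\Delta\Psi$.*

**(c)** *For $t\neq0$ and $1\le j<N$, $(\partial_{j+1}-\partial_j)\Psi=c\Psi$ on $x_j=x_{j+1}$.*

## 2. Earlier proofs and what is new

The equation and the boundary conditions are built into the Bethe ansatz [LL]. The substance of the theorem is (a). After symmetrization in $k$, it becomes the completeness relation for the Bethe eigenfunctions [PS, §2].

Completeness was proved by Gaudin [G1], and for general root systems by Heckman and Opdam [HO], who combine a contour shift with Hermiticity. (For these two papers I rely on the accounts in [vD] and [BCPS].) Prolhac and Spohn [PS] take (1) as their input and continue it to $c<0$.

The simplest earlier proof of (a) that I know is the one in [TW1]. It has three steps.

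1. Since $S$ extends holomorphically to a half-plane, certain one-variable Fourier integrals are supported on half-lines.
2. Indices that occur only on the left of inversions give one support constraint, on integrating out the corresponding variable. Indices that occur only on the right give another.
3. One inducts on $N$. The case $\sigma(1)=1$ reduces to $N-1$. In the case $\sigma(1)>1$, one finds an index of each kind and shows that their constraints are incompatible in $\mathcal R$.

**What is new** is the proof of (a) below. It keeps Tracy and Widom's observation that the Fourier transform of $S$ is one-sided, but reads it off from the elementary integral (3). It then replaces steps 2 and 3 by the single inequality (4), which is the same for all $N$ and all permutations.

The proof works with finite measures, so no divergent integral has to be evaluated one variable at a time. The same measures give the smoothness that makes (c) meaningful pointwise, a matter left implicit in [TW1].

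The other ingredients are classical. The image with an exponential tail for a single Robin wall goes back to Bryan in 1891; see [BF]. Position-space intertwining operators for the delta gas were developed by Gutkin [Gu]. Inequality (4) is an instance of the obtuse-angle criterion for the nearest point of a convex set. The proof of (c) is the usual Bethe pairing, included to keep the paper self-contained.

## 3. Proof

**(a)** We have
$$
S(q)=1-\frac{2c}{c+iq}=\int_{[0,\infty)}e^{-iqs}\,\nu(ds),\qquad \nu=\delta_0-2c\,e^{-cs}\,ds. \tag{3}
$$
Insert this for each factor of $F_w$:
$$
F_w(k)=\int e^{-ik\cdot(w+v)}\prod_{\alpha\in I(w)}\nu(ds_\alpha),\qquad v=\sum_{\alpha\in I(w)}s_\alpha\alpha,\quad s_\alpha\ge0 .
$$
Hence $\Psi(\cdot,0)=\sum_w\mu_w$, where the finite signed measure $\mu_w$ is the image of $\prod\nu(ds_\alpha)$ under $s\mapsto w+v$.

Let $x\in\mathcal R$. Every $\alpha\in I(w)$ satisfies $\alpha\cdot w>0\ge\alpha\cdot x$. So $v\cdot(w-x)\ge0$, and
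$$
|w+v-x|^2=|w-x|^2+2\,v\cdot(w-x)+|v|^2\ \ge\ |w-x|^2. \tag{4}
$$
Thus the support of $\mu_w$ is at least as far from $\mathcal R$ as $w$ is. This distance is positive unless $w=y$, because $y$ is the only increasing rearrangement of $y$. Finally $I(y)$ is empty, so $\mu_y=\delta_y$.

**(b)** By (2), $\Psi$ is the free evolution of $\sum_w\mu_w$. For $t\ne0$ this means
$$
\Psi(x,t)=\sum_w\int K_t(x-z)\,\mu_w(dz),\qquad K_t(x)=(4\pi it)^{-N/2}e^{i|x|^2/4t}. \tag{5}
$$
The derivatives of $K_t$ grow polynomially in $x$, locally uniformly in $t\neq0$. All moments of $|\mu_w|$ are finite, since $\nu$ decays exponentially. So we may differentiate under the integral, and (b) follows from $i\partial_tK_t=-\Delta K_t$.

**(c)** Let $\beta=e_j-e_{j+1}$, and let $r$ exchange coordinates $j$ and $j+1$. Group the rearrangements into pairs $\{w,rw\}$ with $\beta\cdot w<0$. Since $r$ negates $\beta$ and permutes $\Phi\setminus\{\beta\}$, we have $I(rw)=\{\beta\}\sqcup rI(w)$. Hence $F_{rw}(k)=S(\beta\cdot k)F_w(rk)$, and
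$$
(c+i\beta\cdot k)\,(F_w+F_{rw})(k)=(c+i\beta\cdot k)F_w(k)-(c+i\beta\cdot rk)F_w(rk).
$$
This is odd under $k\mapsto rk$, while $|k|^2$ is even. By (2), the smooth function $(c+\partial_j-\partial_{j+1})\Psi$ is therefore odd under $x\mapsto rx$. So it vanishes where $x_j=x_{j+1}$. ∎

## 4. By-products

The proof of the theorem is complete. This section records what else the same argument gives.

### 4.1. The unitary group and a dispersive bound

Let $H$ be the self-adjoint operator on $L^2(\mathcal R)$ defined by the closed quadratic form
$$\int_{\mathcal R}|\nabla u|^2+\frac c{\sqrt2}\int_{\partial\mathcal R}|u|^2,\qquad u\in H^1(\mathcal R^\circ).$$
This is the Lieb–Liniger Hamiltonian in the chamber. Write $\Psi_y$ for $\Psi$ to show the dependence on $y$.

**Corollary 1.** *For $t\ne0$ and $f\in L^1\cap L^2(\mathcal R)$,*
$$(e^{-itH}f)(x)=\int_{\mathcal R}\Psi_y(x,t)f(y)\,dy .$$
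*Moreover, uniformly in $x$, $y$ and $c>0$,*
$$|\Psi_y(x,t)|\le(4\pi|t|)^{-N/2}\prod_{m=1}^N\frac{3^m-1}{2}.$$

*Proof.* The total variation of $\nu$ is $3$ for every $c$, so that of $\mu_w$ is at most $3^{|I(w)|}$. The bound follows from (5) and the standard identity $\sum_\sigma q^{\operatorname{inv}\sigma}=\prod_{m=1}^N(1+q+\dots+q^{m-1})$.

By the bound and density, it suffices to prove the first claim for $f\in C_c^\infty(\mathcal R^\circ)$. Put $u(t)=\int\Psi_y(\cdot,t)f(y)\,dy$. By (2), the Fourier transform of $u(t)$ is $e^{-it|k|^2}$ times a finite sum of terms. Each term is a product of factors $S(\alpha\cdot k)$ and of $\hat f$ with permuted arguments. Since $S$ and its derivatives are bounded on $\mathbb R$, the map $t\mapsto u(t)$ is smooth with values in the Schwartz space.

By the theorem, $u(0)=f$ on $\mathcal R$, and $u$ satisfies the free equation and the boundary conditions (at $t=0$ by continuity). Green's formula shows that $u(t)|_{\mathcal R}$ lies in the domain of $H$ and that $Hu=-\Delta u=i\partial_tu$ there. So $e^{itH}(u(t)|_{\mathcal R})$ has derivative zero and equals $f$. ∎

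### 4.2. Finite reflection groups

The model has an analogue for reflection groups, which goes back to Gaudin [G2]; see also [HO]. Let $W$ be a finite reflection group on $\mathbb R^N$, and let $\Phi$ be a positive system in a reduced root system for $W$. Put
$$\mathcal R=\{x:\alpha\cdot x\le0\text{ for all }\alpha\in\Phi\},$$
and take $y\in\mathcal R^\circ$. Let $\alpha\mapsto c_\alpha\in(0,\infty]$ be a $W$-invariant function on the roots.

Define $\Psi$ by (2), with $w$ running over the orbit $Wy$ and with coupling $c_\alpha$ in the factor $S(\alpha\cdot k)$. When $c_\alpha=\infty$, that factor is $-1$.

**Corollary 2.** *Statements (a) and (b) hold for this $\Psi$. For each simple root $\beta$ and $t\ne0$, we have $(c_\beta+\beta\cdot\nabla)\Psi=0$ on the wall $\beta\cdot x=0$. When $c_\beta=\infty$, this is to be read as $\Psi=0$.*

*Proof.* Section 3 used two facts about the symmetric group:

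- $y$ is the only point of its orbit in $\mathcal R$;
- the reflection $r$ in a simple root $\beta$ permutes $\Phi\setminus\{\beta\}$.

Both hold for every finite reflection group [Hu, §§1.12 and 1.4], so the same proof applies. When $c_\alpha=\infty$, use $\nu=-\delta_0$ in (3). When $c_\beta=\infty$, the sum $(F_w+F_{rw})(k)=F_w(k)-F_w(rk)$ is itself odd, so $\Psi$ vanishes on the wall. ∎

For example, take $\Phi=\{-e_a\}\cup\{\pm e_a-e_b:a<b\}$, with coupling $\infty$ on the first family and $c$ on the second. Then $\mathcal R=\{0\le x_1\le\dots\le x_N\}$, and Corollary 2 is Tracy and Widom's formula for the gas on a half-line with a hard wall [TW2, §II]. Their proof of that formula uses the result of [TW1], a further support argument and a table of eight cases.
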